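\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\reg}{reg}

\title{Universality of ACM bundles}
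\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex ACM variety of dimension at least four, outside the classical list of exceptions of adjunction theory. We prove that every coherent sheaf on $X$ has the same versal deformation space as a non-Ulrich ACM bundle on $X$, from which the sheaf can be recovered up to twist.

For Koszul arithmetically Gorenstein varieties of coindex at least three, every moduli space of stable sheaves is an open part of the moduli space of simple ACM sheaves. On each smooth hypersurface of degree at least six and dimension at least three, ACM bundles satisfy Murphy's law.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be a closed subscheme of dimension $n$ over an algebraically closed field, with hyperplane class $H$. It is arithmetically Cohen-Macaulay (ACM) when its homogeneous coordinate ring is Cohen-Macaulay. If $X$ is smooth, an ACM bundle on $X$ is a vector bundle none of whose twists has intermediate cohomology.

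The representation type of $X$ measures how many ACM bundles there are. Eisenbud and Herzog \cite{EH} listed the varieties of finite type, and the tame ones appear in \cite{DG,FM}. Faenzi and Pons-Llopis \cite{FP} showed that almost all reduced ACM schemes are wild. Faenzi, Malaspina and Sanna \cite{FMS} then proved that wildness survives the removal of Ulrich sheaves, except on $\PP^1\times\PP^2$.

Wildness provides large families, but it does not describe the deformation spaces containing them. For example, $\PP^1\times\PP^2$ is wild, and yet its moduli spaces of semistable ACM bundles are finite \cite{FMS}. Many of the known positive-dimensional moduli spaces of ACM bundles consist of Ulrich bundles, and these do not exist on all smooth varieties \cite{An}.

This paper asks which deformation spaces ACM bundles can have on a given variety. The answer, for all but a classical list of varieties, is that they have the deformation spaces of all coherent sheaves.

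Let us say that an assignment $\cG\mapsto\cE(\cG)$ of ACM sheaves on $X$ to the members of a class of sheaves or graded modules is an \emph{ACM model} of that class if:
\begin{enumerate}[label=(\alph*)]
\item $\cE(\cG)\simeq\cE(\cG')$ if and only if $\cG\simeq\cG'$;
\item $\cE(\cG)$ is indecomposable if and only if $\cG$ is;
\item the miniversal deformation rings of $\cE(\cG)$ and $\cG$ are isomorphic.
\end{enumerate}
The sheaves in the next statement are normalized by a twist. The precise condition, called \emph{positivity}, is Definition \ref{positive}. It holds for $\cG(m)$ whenever $\cG\neq0$ and $m\gg0$, uniformly in bounded families.

\begin{maintheorem}\label{main1}
Let $X\subset\PP^N$ be a smooth complex ACM variety of dimension $n\ge4$. Then the class of all positive coherent sheaves on $X$ has an ACM model consisting of non-Ulrich bundles, except possibly when $X$ is:
\begin{enumerate}[label=\roman*)]
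\item a linear space or a quadric;
\item a scroll over a curve or over a surface;
\item a del Pezzo variety;
\item a quadric fibration over a curve;
\item a variety whose first reduction is $(\PP^4,\cO(2))$.
\end{enumerate}
\end{maintheorem}

Proposition \ref{threefolds} gives a version for threefolds. For arithmetically Gorenstein schemes, one can drop the assumptions on singularities and characteristic. Write $\omega_X\simeq\cO_X(s-n-1)$ and call $s$ the \emph{coindex}. The values $s=0,1,2$ correspond to linear spaces, quadrics and del Pezzo schemes, and a hypersurface of degree $d$ has $s=d-1$.

\begin{maintheorem}\label{main2}
Let $X\subset\PP^N$ be arithmetically Gorenstein, of dimension $n\ge2$ and coindex $s\ge3$.
\begin{enumerate}[label=\roman*)]
\item The class of $0$-regular sheaves on $X$ has an ACM model.
\item If the coordinate ring of $X$ is Koszul, this model is a fully faithful functor. It defines an open immersion of the stack of $0$-regular sheaves into the stack of ACM sheaves.
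\item If $s\ge5$ and $X$ lies on no quadric, then the class of $0$-regular sheaves on the ambient space $\PP^N$ has an ACM model on $X$.
\end{enumerate}
\end{maintheorem}

Two consequences are worth singling out.

\begin{maincorollary}\label{cor1}
If $X$ is as in Theorem \ref{main1} and outside its list, then the completed local ring of the Hilbert scheme of $X$ at any subscheme of codimension at least two is the miniversal deformation ring of an indecomposable non-Ulrich ACM bundle.

If $X$ is as in Theorem \ref{main2} ii), then every moduli space of stable sheaves on $X$ with fixed Hilbert polynomial is an open subspace of the moduli space of simple ACM sheaves on $X$.
\end{maincorollary}

The second statement applies, for instance, to complete intersections of three or more quadrics. It also applies to all Pl\"ucker embedded Grassmannians other than projective spaces, $G(2,4)$ and $G(2,5)$.

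\begin{maincorollary}\label{cor2}
Fix any smooth complex hypersurface $X$ of degree at least $6$ and dimension at least $3$. Then ACM bundles on $X$ satisfy Murphy's law in the sense of \cite{Va}: up to smooth factors, every singularity of finite type over $\mathbb Z$, extended to $\CC$, is the miniversal deformation space of an indecomposable ACM bundle on $X$.
\end{maincorollary}

The closest earlier results are the following. For Gorenstein $X$ with $s\ge n+1$, Orlov's theorem \cite{Or} embeds the derived category of $X$ in the stable category of graded maximal Cohen-Macaulay modules \cite{Bu}. For Fano varieties his embedding goes the other way, and for non-Gorenstein varieties it is not available. Faenzi and Pons-Llopis \cite[Theorem B]{FP} showed that a syzygy functor is stably fully faithful on Ulrich sheaves over a linear section, and \S\ref{gorenstein} develops that idea.

For Theorem \ref{main1}, we take only two syzygies and then apply the Cohen-Macaulay approximation of Auslander and Buchweitz \cite{AB}. At that particular place, the groups that could produce extra deformations are controlled by $\HH^0$ and $\HH^1$ of inverse adjoint line bundles. General deformation theory of such approximations was developed by Ile \cite{Ile}. The passage from a sheaf to a few of its graded pieces, used for Theorem \ref{main2} iii), is in the spirit of \cite{ACK}.

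The results have limits. The bundles constructed here are not shown to be semistable, and simple sheaves are shown to give simple bundles only in the Koszul case. So strict wildness of arbitrary ACM varieties is not settled. Nor do we claim that the list in Theorem \ref{main1} is minimal.

Section \ref{basic} fixes notation and extracts from adjunction theory the two conditions that will be used. Section \ref{compare} compares deformations along a short exact sequence. Theorem \ref{main1} is proved in \S\ref{general}. Theorem \ref{main2} and the corollaries are proved in \S\ref{gorenstein}.

\section{Basic facts}\label{basic}

\subsection{Notation and conventions}

The ground field $\kk$ is algebraically closed and $X\subset\PP^N$ is ACM of dimension $n\ge2$. Write $S$ and $R$ for the coordinate rings of $\PP^N$ and $X$, $\mm$ for the irrelevant ideal of $R$, and $K=\HH^0_*(\omega_X)$ for the canonical module.

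Modules are graded and finitely generated, and their morphisms have degree zero. The degree $t$ part of $\Ext^i_R(L,L')$ is $\Ext^i_R(L,L')_t$. We say that $L$ \emph{starts in degree at least $c$} if $L_t=0$ for $t<c$. In that case $\Tor^R_i(L,\kk)$ starts in degree at least $c+i$.

\subsection{Cohen-Macaulay and regularity conditions}

An ACM sheaf is the sheaf attached to a maximal Cohen-Macaulay (MCM) module. It is locally free if $X$ is smooth. As in \cite{FMS}, Ulrich sheaves are considered up to twist. We only use that the module of an Ulrich sheaf is generated in a single degree.

If $L'$ is MCM, its local cohomology is concentrated in degree $n+1$. Hence, for any $L$:
\begin{equation}\label{sheafext}
\Ext^q_R(L,L')_0\simeq\Ext^q_X(\widetilde L,\widetilde{L'}),\qquad q\le n-1.
\end{equation}
Recall that $\reg L\le\rho$ means $\HH^i_\mm(L)_t=0$ for $t>\rho-i$. By local duality:
\begin{equation}\label{duality}
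\reg L\le\rho\ \Longrightarrow\ \Ext^q_R(L,K)\text{ starts in degree at least }n+1-q-\rho.
\end{equation}

For a $0$-regular sheaf $\cG$, put
\[
M(\cG)=\bigoplus_{t\ge0}\HH^0(\cG(t)).
\]
This module is generated in degree $0$, has regularity at most $0$, and has a linear resolution over $S$. The functor $\cG\mapsto M(\cG)$ is fully faithful.

\begin{definition}\label{positive}
Assume $X$ smooth. A coherent sheaf $\cG\neq0$ is \emph{positive} if $\cG(-1)$ is $0$-regular and $\HH^i(\cG\otimes\omega_X(t))=0$ for all $i>0$ and $t\ge0$.
\end{definition}

For positive $\cG$, Serre duality and \eqref{sheafext} give:
\begin{equation}\label{freevan}
\Ext^q_R(M(\cG),R)_t=0,\qquad q\le n-1,\quad t\le0.
\end{equation}
Also, $\HH^1_\mm(M(\cG))_{-1}=\HH^0(\cG(-1))\neq0$, so that:
\begin{equation}\label{notcm}
\Ext^n_R(M(\cG),K)\neq0.
\end{equation}

\subsection{Deformations}

For a module $L$ and an Artin local $\kk$-algebra $A$, let $\Def_L(A)$ be the set of isomorphism classes of $A$-flat graded $R\otimes A$-modules $L_A$ with an identification $L_A\otimes_A\kk=L$. The functor $\Def_\cG$ of a sheaf is defined in the same way. These functors have hulls \cite{Sch}, which are the miniversal deformation rings.

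Call a morphism of deformation functors \emph{\'etale} if it is smooth and bijective on tangent spaces. A hull of its source is then a hull of its target. Smoothness implies surjectivity on tangent spaces, so only injectivity will have to be checked.

We use the standard obstruction theory of modules \cite[IV.3]{Ill}. Let $A'\to A$ be a surjection with kernel $\kk$.
\begin{itemize}
\item The obstruction to lifting $L_A$ lies in $\Ext^2_R(L,L)_0$ and commutes with morphisms. The lifts, if any, form a torsor under $\Ext^1_R(L,L)_0$.
\item Given lifts of $L_A$ and $L'_A$, the obstruction to lifting a map $L_A\to L'_A$ lies in $\Ext^1_R(L,L')_0$. Changing the lift of $L_A$ by a class changes this obstruction, up to sign, by the image of that class.
\item Given a lift of $E_A$, the obstruction to lifting a flat quotient $E_A\to L_A$ lies in $\Ext^1_R(Y,L)_0$, where $Y=\ker(E\to L)$. The lifts, if any, form a torsor under $\Hom_R(Y,L)_0$.
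\end{itemize}

\begin{lemma}\label{sheafify}
If $L$ is MCM, or if $L=M(\cG)$ with $\cG$ $0$-regular, then sheafification gives $\Def_L\simeq\Def_{\widetilde L}$.
\end{lemma}

\begin{proof}
In both cases there is $c$ such that $L=\bigoplus_{t\ge c}\HH^0(\widetilde L(t))$ and $\HH^1(\widetilde L(t))=0$ for $t\ge c$. By this vanishing, applying $\bigoplus_{t\ge c}\HH^0(-(t))$ to a deformation of $\widetilde L$ gives a flat module and commutes with base change. This construction is inverse to sheafification, because a map of flat modules which is bijective on the closed fibre is bijective.
\end{proof}

\subsection{Basic remarks on Theorem \ref{main1}}\label{adjunction}

The list of exceptions is only used to ensure the following conditions:
\begin{align}
&(K_X+(n-2)H)\cdot H^{n-1}\ge0,\tag{A1}\label{A1}\\
&\HH^1(\omega_X^{-1}(-u))=0\quad\text{for all }u\ge n-1.\tag{A2}\label{A2}
\end{align}
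If $d$ is the degree and $g$ the sectional genus, \eqref{A1} reads $d\le2g-2$.

Here is the input from adjunction theory \cite[\S\S7.2--7.3]{BS}, for smooth complex $X$ with $n\ge4$. Outside cases i)--iv), the divisor $K_X+(n-1)H$ is nef and big, and $X$ has a first reduction $\varphi:(X,H)\to(X',H')$. This is the blow-up of finitely many points, with exceptional divisor $D$ and $H=\varphi^*H'-D$. Outside case v), the divisor $K_{X'}+(n-2)H'$ is nef.

Now \eqref{A2} follows from Kawamata--Viehweg vanishing, and \eqref{A1} follows from
\[
K_X+(n-2)H=\varphi^*(K_{X'}+(n-2)H')+D.
\]

\begin{lemma}\label{adjoint}
If $X$ is smooth and satisfies \eqref{A1} and \eqref{A2}, then:
\[
\Hom_R(K,\mm)_{-u}=0\ \text{ for }u\ge n-2,\qquad
\Ext^1_R(K,R)_{-u}=0\ \text{ for }u\ge n-1.
\]
\end{lemma}

\begin{proof}
A non-zero map $K\to R(-u)$ is a non-zero section of $\omega_X^{-1}(-u)$. For $u\ge n-2$ this line bundle has non-positive degree, so the section vanishes nowhere. The map is then an isomorphism, and its image is not contained in $\mm(-u)$. The second assertion is \eqref{A2} together with \eqref{sheafext}.
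\end{proof}

\section{Deformations along exact sequences}\label{compare}

The two criteria of this section hold over any standard graded $\kk$-algebra, in particular over $S$.

\begin{lemma}\label{syzygy}
Let $0\to U\to F\to L\to0$ be exact, with $F$ free. If $\Ext^i_R(L,F)_0=0$ for $i=1,2$, there is an \'etale morphism $\Def_L\to\Def_U$.
\end{lemma}

\begin{proof}
Given $L_A$, lift $F\to L$ to a surjection $F\otimes A\to L_A$. Its kernel $U_A$ is a deformation of $U$. Two such surjections differ by an automorphism of $F\otimes A$ reducing to the identity, so we get a morphism of functors.

Let $U_{A'}$ lift $U_A$ along a small extension. The inclusion $U_A\to F\otimes A$ lifts, since $\Ext^1_R(U,F)_0=\Ext^2_R(L,F)_0=0$. The lifted map is injective on the closed fibre, hence injective with flat cokernel. This cokernel lifts $L_A$, which proves smoothness.

Suppose that a first order deformation of $L$ induces the trivial one of $U$. Then it is the cokernel of $\iota+\varepsilon\phi$, where $\iota$ is the inclusion and $\phi:U\to F$. As $\Ext^1_R(L,F)_0=0$, the map $\phi$ extends to $\psi:F\to F$. Thus $\iota+\varepsilon\phi=(1+\varepsilon\psi)\iota$, and the deformation of $L$ is trivial.
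\end{proof}

\begin{lemma}\label{quotient}
Let $0\to Y\to E\xrightarrow{\pi}L\to0$ be exact, and assume:
\[
\Ext^i_R(E,Y)_0=0\ \text{ for }i=1,2,\qquad
\Ext^i_R(Y,L)_0=0\ \text{ for }i=0,1.
\]
Then there is an \'etale morphism $\Def_E\to\Def_L$.
\end{lemma}

\begin{proof}
By the second assumption, every deformation $E_A$ has a unique flat quotient $L_A$ lifting $\pi$. This defines the morphism. By the first assumption, the map
\[
\pi_*:\Ext^i_R(E,E)_0\to\Ext^i_R(E,L)_0
\]
is bijective for $i=1$ and injective for $i=2$.

Let $L_{A'}$ lift $L_A$ along a small extension. The obstruction classes satisfy $\pi_*o(E_A)=\pi^*o(L_A)=0$, so $E_A$ lifts. The obstruction to lifting $E_A\to L_A$ lies in $\Ext^1_R(E,L)_0$. Since $\pi_*$ is onto this group, it vanishes for a suitable lift of $E_A$. This proves smoothness.

If $\xi\in\Ext^1_R(E,E)_0$ induces the trivial deformation of $L$, then $\pi_*\xi=0$, and so $\xi=0$.
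\end{proof}

\section{Varieties outside the adjunction list}\label{general}

In this section $X$ is smooth and satisfies \eqref{A1} and \eqref{A2}. The characteristic is arbitrary until \S\ref{three}.

\subsection{Approximations with controlled twists}

We need the approximation of \cite{AB} together with a bound on the twists occurring in it.

\begin{lemma}\label{approx}
Let $L$ be a module and $c$ an integer such that $\Ext^q_R(L,K)$ starts in degree at least $c-q$ for all $q\ge1$. Then there are exact sequences
\[
0\to Y\to E\to L\to0,\qquad 0\to W_b\to\cdots\to W_1\to W_0\to Y\to0,
\]
where $E$ is MCM and $W_l$ is a direct sum of modules $K(t)$ with $t\ge c-1-l$. Moreover $\Ext^i_R(E',Y)=0$ for every MCM module $E'$ and all $i\ge1$.
\end{lemma}

\begin{proof}
Let $P^\bullet$ be the minimal free resolution of the complex $\RHom_R(L,K)$. The space $P^q\otimes\kk$ is filtered by subquotients of
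\[
\Tor^R_{q'-q}(\Ext^{q'}_R(L,K),\kk),\qquad q'\ge q.
\]
So, for $q\ge1$, the generators of $P^q$ have degree at least $c-q$. The quotient complex $P^{\le0}$ is a free resolution of a module $C$. Consider:
\[
0\to\Hom_R(P^{\le0},K)\to\Hom_R(P^\bullet,K)\to\Hom_R(P^{\ge1},K)\to0.
\]
By biduality, the middle complex has cohomology $L$, in degree $0$. The left complex lies in degrees $\ge0$ and the right one in degrees $\le-1$. The long exact sequence therefore shows that the left complex has cohomology only in degree $0$, say $E$, and the right one only in degree $-1$, say $Y$. It also gives $0\to Y\to E\to L\to0$.

In particular $\Ext^{>0}_R(C,K)=0$, so $C$ and $E=\Hom_R(C,K)$ are MCM. Take $W_l=\Hom_R(P^{l+1},K)$. The last assertion follows from $\Ext^{>0}_R(E',K)=0$.
\end{proof}

By the Krull--Schmidt property, after discarding a direct summand of $E$ contained in $Y$ we may assume that $\pi:E\to L$ is \emph{minimal}: any $\phi\in\End_R(E)_0$ with $\pi\phi=\pi$ is invertible. This replaces $Y$ by a direct summand, so it preserves all vanishing statements about $Y$, and $Y$ remains a quotient of $W_0$.

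\subsection{Dimension at least four}

By \S\ref{adjunction}, the next result implies Theorem \ref{main1}.

\begin{theorem}\label{technical}
If $n\ge4$, then positive sheaves on $X$ have an ACM model consisting of non-Ulrich bundles.
\end{theorem}

Let $\cG$ be positive and put $M=M(\cG)$. Take the first two steps of its minimal free resolution over $R$:
\begin{equation}\label{twosteps}
0\to U\to F_0\to M\to0,\qquad 0\to L\to F_1\to U\to0.
\end{equation}
Here $F_0$ is generated in degree $0$ and $F_1$ in degrees at least $1$. Also $U\subset\mm F_0$ and $L\subset\mm F_1$.

For $q\ge1$, the module $\Ext^q_R(L,K)=\Ext^{q+2}_R(M,K)$ starts in degree at least $n-1-q$, by \eqref{duality}. Apply Lemma \ref{approx} with $c=n-1$, pass to the minimal approximation
\begin{equation}\label{theE}
0\to Y\to E\to L\to0,
\end{equation}
and define $\cE(\cG)=\widetilde E$. We use primes for the modules attached to a second positive sheaf $\cG'$.

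\begin{lemma}\label{key}
We have $\Ext^i_R(Y,L')_0=0$ for $i=0,1$.
\end{lemma}

\begin{proof}
It suffices to treat the module $Y$ given by Lemma \ref{approx}. The twists in $W_0$ are at least $n-2$ and those in $W_1$ are at least $n-3$. Lemma \ref{adjoint} gives:
\begin{gather*}
\Hom_R(W_0,\mm F'_1)_0=\Hom_R(W_1,\mm F'_1)_0=\Hom_R(W_0,\mm F'_0)_0=0,\\
\Ext^1_R(W_0,F'_1)_0=0.
\end{gather*}
Hence $\Hom_R(W_l,L')_0=0$ for $l=0,1$, and $\Hom_R(W_0,U')_0=0$. The exact sequence
\[
\Hom_R(W_0,U')_0\to\Ext^1_R(W_0,L')_0\to\Ext^1_R(W_0,F'_1)_0
\]
shows that its middle term vanishes too.

Since $Y$ is a quotient of $W_0$, we get $\Hom_R(Y,L')_0=0$. The kernel $Z$ of $W_0\to Y$ is a quotient of $W_1$, so both outer terms vanish in:
\[
\Hom_R(Z,L')_0\to\Ext^1_R(Y,L')_0\to\Ext^1_R(W_0,L')_0.\qedhere
\]
\end{proof}

\begin{lemma}\label{free}
We have $\Ext^i_R(M,F'_0)_0=\Ext^i_R(U,F'_1)_0=0$ for $i=0,1,2$.
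\end{lemma}

\begin{proof}
Since $n\ge4$, formula \eqref{freevan} gives $\Ext^q_R(M,F'_l)_0=0$ for $q\le3$ and $l=0,1$. This proves everything except $\Hom_R(U,F'_1)_0=0$. That group lies between $\Hom_R(F_0,F'_1)_0$, which vanishes for degree reasons, and $\Ext^1_R(M,F'_1)_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
\emph{Deformations.} By Lemma \ref{free}, Lemma \ref{syzygy} applies to both sequences \eqref{twosteps}. By Lemmas \ref{approx} and \ref{key}, Lemma \ref{quotient} applies to \eqref{theE}. With Lemma \ref{sheafify}, we obtain a chain of \'etale morphisms:
\[
\Def_\cG\simeq\Def_M\longrightarrow\Def_U\longrightarrow\Def_L\longleftarrow\Def_E\simeq\Def_{\cE(\cG)}.
\]
This proves property (c).

\smallskip
\emph{Morphisms.} A map $\phi:E\to E'$ induces a map $L\to L'$, by Lemma \ref{key}. By Lemma \ref{free}, this extends uniquely to $F_1\to F'_1$ and so induces $U\to U'$. The latter extends uniquely to $F_0\to F'_0$ and induces $M\to M'$. We get linear maps
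\[
\Psi:\Hom_X(\cE(\cG),\cE(\cG'))\to\Hom_X(\cG,\cG'),
\]
compatible with composition and identities. They are surjective: a map $M\to M'$ lifts to the free resolutions, and the resulting map $L\to L'$ lifts to $E\to E'$ because $\Ext^1_R(E,Y')=0$.

Suppose that $\Psi(\phi)$ is invertible. Since the resolutions are minimal, the induced map $L\to L'$ is invertible. Lift its inverse to $\psi:E'\to E$. Then $\psi\phi$ and $\phi\psi$ are invertible by minimality of the approximations, so $\phi$ is invertible.

Thus $\Psi$ is surjective and reflects isomorphisms, which gives (a). It also follows that the kernel of $\End(\cE(\cG))\to\End(\cG)$ lies in the radical. So one of these algebras is local exactly when the other is, which gives (b).

\smallskip
\emph{The bundle is not Ulrich.} By \eqref{notcm}, $\Ext^{n-2}_R(L,K)\neq0$. So $L$ is non-zero and not MCM, and therefore $Y\neq0$. Hence there is a non-zero map $K(t)\to E$ with $t\ge n-2$. It is injective, since $K$ is torsion-free of rank one and $E$ is torsion-free.

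The space $K_{n-1}$ surjects onto the canonical sections of a general curve section of $X$, so it is non-zero by \eqref{A1}. Thus $E$ has a non-zero element of degree $n-1-t\le1$. On the other hand, its non-zero quotient $L\subset\mm F_1$ starts in degree at least $2$. So $E$ is not generated in a single degree.
\end{proof}

\subsection{Threefolds}\label{three}

When $n=3$, formula \eqref{freevan} only allows one syzygy. This is enough for torsion-free sheaves.

\begin{proposition}\label{threefolds}
Let $X$ be a smooth complex ACM threefold with $\HH^0(\omega_X(1))\neq0$. Then positive torsion-free sheaves on $X$ have an ACM model consisting of non-Ulrich bundles.
\end{proposition}

\begin{proof}
Condition \eqref{A1} is clear. The divisor $K_X+2H$ is big. It is also nef \cite[\S7.2]{BS}, since $X$ cannot be a linear space, a quadric or a scroll over a curve. So \eqref{A2} holds.

Apply Lemma \ref{approx} to the first syzygy $U$, with $c=3$. We get $0\to Y\to E\to U\to0$, where the twists in $W_0$ are at least $2$ and those in $W_1$ are at least $1$. Lemma \ref{adjoint} gives $\Hom_R(W_l,U')_0=0$ for $l=0,1$, and $\Ext^1_R(W_0,F'_0)_0=0$.

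For $t\ge2$, a map $K(t)\to M'$ kills the non-zero space $K_1$, which sits in negative degree. As $K$ is torsion-free of rank one and $M'$ is torsion-free, the map is zero. Thus $\Hom_R(W_0,M')_0=0$, and so $\Ext^1_R(W_0,U')_0=0$. As in Lemma \ref{key}, this gives $\Ext^i_R(Y,U')_0=0$ for $i=0,1$. Also $\Ext^i_R(M,F'_0)_0=0$ for $i\le2$, by \eqref{freevan}.

The proof of Theorem \ref{technical} now applies with the second sequence of \eqref{twosteps} omitted. Finally, $Y\neq0$ by \eqref{notcm}. So $E$ has elements of negative degree while $U$ starts in degree at least $1$, and $\widetilde E$ is not Ulrich.
\end{proof}

\section{Arithmetically Gorenstein schemes}\label{gorenstein}

Now assume $K=R(s-n-1)$, with no condition on the singularities of $X$.

\subsection{Syzygies of modules of small regularity}

Call a module $M$ \emph{admissible} if it starts in degree at least $0$ and $\reg M\le s-3$. Let $F_\bullet$ be its minimal free resolution over $R$ and $M_l$ its $l$-th syzygy, with $M_0=M$. The module $M_{n+1}$ is MCM.

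\begin{proposition}\label{admissible}
The assignment $M\mapsto\widetilde{M_{n+1}}$ is an ACM model of the class of admissible modules.
\end{proposition}

\begin{proof}
Let $M$ and $M'$ be admissible. By \eqref{duality}, $\Ext^q_R(M,R)$ starts in degree at least $3-q$. The generators of $F'_l$ have degree at least $l$. Therefore:
\begin{equation}\label{range}
\Ext^q_R(M,F'_l)_0=0,\qquad q\le l+2.
\end{equation}
In particular $\Ext^i_R(M_l,F'_l)_0=0$ for $i=1,2$. Applying Lemma \ref{syzygy} $n+1$ times, and then Lemma \ref{sheafify}, proves (c).

Since $\Ext^1_R(M_l,F'_l)_0=0$, any map $\phi:M_{n+1}\to M'_{n+1}$ extends, by descending induction, to a chain map $(\phi_l:F_l\to F'_l)_{0\le l\le n}$. Let $\Psi(\phi):M\to M'$ be the induced map.

To see that $\Psi$ is well defined, suppose $\phi=0$. Then $\phi_n$ factors through $M_n$. By the case $q=l=n$ of \eqref{range}, it factors through a map $F_{n-1}\to F'_n$. Subtracting the corresponding homotopy, we may assume $\phi_n=0$. Continuing in this way, we reach a chain map whose only component $\phi_0$ factors through $M$. This component is zero, because $\Hom_R(M,F'_0)_0=0$.

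So $\Psi$ is well defined and compatible with composition. It is surjective because maps lift to free resolutions, and it reflects isomorphisms because the resolutions are minimal. Properties (a) and (b) follow as before.
\end{proof}

If $s\ge3$ and $\cG$ is $0$-regular, then $M(\cG)$ is admissible. Together with Lemma \ref{sheafify}, this proves Theorem \ref{main2} i).

\subsection{The Koszul case}

Assume that $R$ is Koszul and $s\ge3$. By \cite{AE}, an $R$-module with a linear resolution over $S$ has a linear resolution over $R$. So, for $M=M(\cG)$, each $F_l$ is generated in degree $l$. A chain map lifting the zero map $M\to M'$ is then zero: inductively, $\phi_l$ takes values in $M'_{l+1}$, which vanishes in degree $l$. Hence $\Psi$ is bijective and $\cG\mapsto\cE(\cG)$ is a fully faithful functor.

This functor is defined in families. Let $\cG_B$ be a flat family of $0$-regular sheaves over a noetherian base $B$, and let $p:X\times B\to B$ be the projection. Put:
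\[
\cM_0=\bigoplus_{t\ge0}p_*\cG_B(t),\qquad
\cM_{l+1}=\ker\big((\cM_l)_l\otimes R(-l)\to\cM_l\big).
\]
The displayed maps are surjective on every fibre. By induction, each $\cM_l$ is flat over $B$ and commutes with base change. Sheafifying $\cM_{n+1}$ gives a morphism from the stack of $0$-regular sheaves to the stack of ACM sheaves.

This morphism induces isomorphisms of automorphism groups, since these are the unit groups of the endomorphism algebras. It is injective on isomorphism classes and induces the \'etale maps of deformation functors constructed above. It is therefore an \'etale monomorphism, that is, an open immersion. This proves Theorem \ref{main2} ii).

\subsection{Sheaves on the ambient space}

Assume that $s\ge5$ and that $X$ lies on no quadric. For a $0$-regular sheaf $\cG$ on $\PP^N$, consider the $S$-modules $M=M(\cG)$ and $T=M/M_{\ge3}$.

The module $M$ is generated in degree $0$ with relations in degree $1$, so $\Hom_S(M,M')_0=\Hom_S(T,T')_0$. Moreover:
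\[
\Ext^i_S(M,M_{\ge3})_0=0\ \text{ for }i\le2,\qquad
\Ext^i_S(M_{\ge3},T)_0=0\ \text{ for all }i.
\]
Indeed, the $i$-th term of the resolution of $M$ is generated in degree $i$, while all terms of the resolution of $M_{\ge3}$ are generated in degrees at least $3$. By Lemmas \ref{sheafify} and \ref{quotient}, applied on $\PP^N$, the sheaf $\cG$ and the $S$-module $T$ have the same miniversal ring.

The ideal of $X$ starts in degree at least $3$. So it annihilates $T$ and all graded deformations of $T$, and these are the same over $R$ and over $S$. Since $\reg T\le2\le s-3$, the $R$-module $T$ is admissible. Proposition \ref{admissible} now proves Theorem \ref{main2} iii).

\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}}

We use the following standard fact. Let $V$ be smooth and projective with $\HH^1(\cO_V)=0$, and let $Z\subset V$ have codimension at least two. Then the local Hilbert functor of $Z$ is isomorphic to $\Def_{\cI_Z}$. The inverse sends a deformation of $\cI_Z$ to its embedding in its determinant, which is trivial; see \cite[Lemma 6.13]{Ko}.

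The first part of Corollary \ref{cor1} follows by applying Theorem \ref{main1} to a positive twist of $\cI_Z$. For the second part, stable sheaves with a fixed Hilbert polynomial are simple and form a bounded family. After a common twist they form an open substack of the stack of $0$-regular sheaves, and Theorem \ref{main2} ii) applies.

\medskip

For Corollary \ref{cor2}, we have $s\ge5$ and $N\ge4$, and $X$ lies on no quadric. By Theorem \ref{main2} iii), it suffices to realize every singularity type by an indecomposable sheaf on $\PP^N$. Vakil \cite[Theorem 1.1]{Va} proved that the Hilbert scheme of surfaces in $\PP^4$ satisfies Murphy's law. The ideal sheaves $\cI$ of these surfaces settle the case $N=4$.

For $N>4$, let $i:\PP^4\to\PP^N$ be a linear embedding, with normal bundle $\mathcal N$. Let $A$ and $B$ be the miniversal rings of $\cI$ and $i_*\cI$. We check that $B$ is a power series ring over $A$. Since $\mathcal End(\cI)=\cO$, there is an exact sequence:
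\[
0\to\Ext^1(\cI,\cI)\to\Ext^1(i_*\cI,i_*\cI)\to\HH^0(\mathcal N).
\]
Deforming $\cI$ and moving the linear subspace therefore gives a map $\beta:B\to A[[y]]$ which is bijective on cotangent spaces. Here $y$ denotes coordinates on $\HH^0(\mathcal N)$.

Pushing forward by a linear projection onto $\PP^4$ gives a map $A\to B$. Extend it to $\alpha:A[[y]]\to B$ by sending $y$ to preimages of $y$ under $\beta$. Then $\beta\alpha$ is bijective on cotangent spaces, so it is a surjective endomorphism of a noetherian ring, hence an automorphism. Thus $\alpha$ is injective and bijective on cotangent spaces, and $B\simeq A[[y]]$. This proves Corollary \ref{cor2}. \qed

\begin{thebibliography}{FMS}

\bibitem[ACK]{ACK} L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007).

\bibitem[An]{An} C. Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

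\bibitem[AB]{AB} M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen-Macaulay approximations}, M\'em. Soc. Math. France 38 (1989).

\bibitem[AE]{AE} L. Avramov and D. Eisenbud, \emph{Regularity of modules over a Koszul algebra}, J. Algebra 153 (1992).

\bibitem[BS]{BS} M. Beltrametti and A. Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, AMS, 2021.

\bibitem[DG]{DG} Yu. Drozd and G.-M. Greuel, \emph{Tame and wild projective curves and classification of vector bundles}, J. Algebra 246 (2001).

\bibitem[EH]{EH} D. Eisenbud and J. Herzog, \emph{The classification of homogeneous Cohen-Macaulay rings of finite representation type}, Math. Ann. 280 (1988).

\bibitem[FM]{FM} D. Faenzi and F. Malaspina, \emph{Surfaces of minimal degree of tame representation type and mutations of Cohen-Macaulay modules}, Adv. Math. 310 (2017).

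\bibitem[FMS]{FMS} D. Faenzi, F. Malaspina and G. Sanna, \emph{Non-Ulrich representation type}, arXiv:1907.02694.

\bibitem[FP]{FP} D. Faenzi and J. Pons-Llopis, \emph{The Cohen-Macaulay representation type of arithmetically Cohen-Macaulay varieties}, arXiv:1504.03819.

\bibitem[Ile]{Ile} R. Ile, \emph{Deformation theory of Cohen-Macaulay approximation}, J. Algebra 568 (2021).

\bibitem[Ill]{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990).

\bibitem[Or]{Or} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, arithmetic, and geometry II, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem[Sch]{Sch} M. Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. 130 (1968).

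\bibitem[Va]{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\end{thebibliography}

\end{document}
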